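\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\HH}{H^\infty_\infty}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}}

\begin{document}

\title[A short proof of Gevrey smoothing for the Boltzmann equation]
{Gevrey smoothing effect for the inhomogeneous Boltzmann equation without cut-off: a short proof}
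\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hu, Li and Zhan proved that, for the non cut-off Boltzmann equation with hard potentials or Maxwellian molecules, small perturbations of a Maxwellian belong at positive time to the Gevrey class of index $\frac{1+2s}{2s}$. We give a short proof of their theorem. It rests on one energy estimate for six commuting first-order operators which obey an exact Leibniz rule with respect to the collision operator. No symbolic calculus or subelliptic estimate is needed. The same argument gives the better index $\max\{1,\frac1{2s}\}$, with the short-time rates of the fractional Kolmogorov equation.
\end{abstract}

\maketitle

\section{Introduction and main result}

The density $F(t,x,v)$ of a dilute gas at position $x\in\R^3$ and velocity $v\in\R^3$ evolves according to the Boltzmann equation
\begin{equation}\label{boltz}
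\partial_tF+v\cdot\partial_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
with the collision operator
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\,(G'_*F'-G_*F)\,d\sigma\,dv_*.
\]
Primes and stars indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{\abs{v-v_*}}2\sigma,\qquad
v_*'=\frac{v+v_*}2-\frac{\abs{v-v_*}}2\sigma .
\]
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. We take a nonnegative cross-section, supported in $0\le\theta\le\pi/2$, of the form
\begin{equation}\label{kern}
B(v-v_*,\sigma)=\abs{v-v_*}^\gamma\, b(\cos\theta),\qquad \gamma\ge0 .
\end{equation}
The angular factor is singular only at $\theta=0$, where, up to multiplicative constants,
\begin{equation}\label{angu}
\sin\theta\; b(\cos\theta)\approx\theta^{-1-2s},\qquad 0<s<1 .
\end{equation}

The singularity \eqref{angu} makes $Q$ a diffusion of order $2s$ in velocity. The resulting smoothing was found by Desvillettes \cite{Desv} for the Kac model, and the underlying coercivity is due to Alexandre-Desvillettes-Villani-Wennberg \cite{ADVW}. There is no diffusion in $x$, so spatial regularity has to come from the interplay of collisions and transport. In this way Alexandre-Morimoto-Ukai-Xu-Yang \cite{AMUXY10} obtained $C^\infty$ smoothing for \eqref{boltz}. Global solutions near a Maxwellian were constructed by the same authors \cite{AMUXY11,AMUXY12} and by Gressman-Strain \cite{GS}.

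In the inhomogeneous setting, Gevrey smoothing of index $\frac{1+2s}{2s}$ was proved for the Kac equation by Lerner-Morimoto-Pravda-Starov-Xu \cite{LMPX}, and for \eqref{boltz} by Chen-Hu-Li-Zhan \cite{CHLZ}. The latter theorem is the subject of this paper. Its proof derives a subelliptic estimate from the Weyl and Wick calculus of Alexandre-H\'erau-Li \cite{AHL}, and then runs two inductions, one in $x$ and one in $v$. Duan-Li-Liu \cite{DLL} extended that method to solutions of low regularity on the torus.

Also on the torus, Chen-Li-Xu \cite{CLX} worked instead with time-dependent vector fields $\frac{t^{r+1}}{r+1}\partial_{x_1}+t^r\partial_{v_1}$ and reached the index $\max\{1,\frac1{2s}\}$. They require $r>\frac{1+2s}{2s}$, so their estimate does not contain the short-time rate of \cite{CHLZ}. Li-Liu-Wang \cite{LLW} then obtained the rates of the fractional Kolmogorov equation, taking as inputs the theorem of \cite{CLX} and a subelliptic bound from \cite{DLL}. In all four papers the velocity derivatives fall on the Maxwellian weight inside the collision integral, so that the trilinear estimate is needed for a whole family of modified collision operators. The proof below uses only the collision operator itself, treats $x$ and $v$ together, and assumes no earlier smoothing result.

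Let $\mu(v)=(2\pi)^{-3/2}e^{-\abs v^2/2}$ and $F=\mu+\sqrt\mu f$. With
\begin{gather*}
\Gamma(g,h)=\mu^{-1/2}Q(\sqrt\mu\,g,\sqrt\mu\,h),\qquad
\mathcal Lh=\Gamma(\sqrt\mu,h)+\Gamma(h,\sqrt\mu),\\
T=\partial_t+v\cdot\partial_x,\qquad P=T-\mathcal L,
\end{gather*}
equation \eqref{boltz} becomes
\begin{equation}\label{cauchy}
Pf=\Gamma(f,f),\qquad f|_{t=0}=f_0 .
\end{equation}
The dissipation is measured by the triple norm of \cite{AMUXY12},
\begin{equation}\label{trnor}
\normm h^2=\iiint B\,\mu_*(h-h')^2\,d\sigma\,dv_*\,dv
+\iiint B\,h_*^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2\,d\sigma\,dv_*\,dv .
\end{equation}
Let $\mathcal V$ be the closure of the Schwartz class in the Hilbert space $\{h\in L^2(\R^3_v):\normm h<\infty\}$. We equip it with the norm $\normm\cdot$, and set
\[
X=H^2\big(\R^3_x;L^2(\R_v^3)\big),\qquad Y=H^2(\R^3_x;\mathcal V).
\]
Solutions are understood in the sense of distributions and belong to $L^\infty_tX\cap L^2_tY$. In this class the collision terms are well defined, and solutions are weakly continuous in time; see Subsection \ref{subfacts}.

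\begin{definition}
For $r\ge1$, a smooth function $u(x,v)$ is in the Gevrey class $G^r$ if, for some $C$ and all multi-indices $\alpha,\beta$,
\[
\norm{\partial_x^\alpha\partial_v^\beta u}_{L^2(\R^6)}\le C^{\abs\alpha+\abs\beta+1}\big((\abs\alpha+\abs\beta)!\big)^r .
\]
\end{definition}

\begin{theorem}\label{main}
Let $B$ be as in \eqref{kern}--\eqref{angu}, and put $\tau=\max\{1,\frac1{2s}\}$ and $\phi(t)=\min\{t,1\}$. There are positive constants $\epsilon_0$, $c_0$ and $C$, depending only on $B$, with the following property. If a solution $f$ of \eqref{cauchy} satisfies
\begin{equation}\label{small}
\norm f_{L^\infty(]0,+\infty[;X)}+\norm f_{L^2(]0,+\infty[;Y)}\le\epsilon_0,
\end{equation}
then for all multi-indices $\alpha,\beta,\nu$, with $m=\abs\alpha+\abs\beta+\abs\nu$,
\begin{equation}\label{sharp}
\sup_{t>0}\ \phi(t)^{\frac{1+2s}{2s}\abs\alpha+\frac1{2s}(\abs\beta+\abs\nu)}
\norm{v^\nu\partial_x^\alpha\partial_v^\beta f(t)}_{L^2(\R^6)}\le C^{m+1}(m!)^\tau .
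\end{equation}
In particular $f(t)\in G^{\frac{1+2s}{2s}}$ for every $t>0$, and
\begin{gather}
\sup_{t>0}\ \phi(t)^{\frac{1+2s}{2s}(\abs\alpha+\abs\beta)}
\norm{\partial_x^\alpha\partial_v^\beta f(t)}_{L^2(\R^6)}
\le C^{\abs\alpha+\abs\beta+1}\big((\abs\alpha+\abs\beta)!\big)^{\frac{1+2s}{2s}},\label{old1}\\
\sup_{t>0}\ \big\|e^{c_0\phi(t)^{\frac{1+2s}{2s}}(-\Delta_{x,v})^{\frac s{1+2s}}}f(t)\big\|_{L^2(\R^6)}<+\infty .\label{old2}
\end{gather}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.3]{CHLZ}, whose conclusions are \eqref{old1} and \eqref{old2}. The hypothesis there is \eqref{small} with two derivatives in $(x,v)$ rather than in $x$ alone, and with the norm of $\mathcal V$ written as $\norm{(a^{1/2})^wh}_{L^2}$ for a certain symbol $a$. That norm is equivalent to $\normm h$ by \cite{AHL}, and it defines a Sobolev space of the Weyl calculus, in which the Schwartz class is dense \cite{Lerner}. These two facts serve only to match the notation. For $\nu=0$, the index and the time weights in \eqref{sharp} are those already found on the torus in \cite{CLX,LLW}.
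\end{remark}

\begin{remark}
The proof has three ingredients.

First, $\partial_v$ is replaced by the creation operator $\mu^{-1/2}\partial_v\,\mu^{1/2}$, which is an exact derivation of $\Gamma$. H.-G. Li and Xu \cite{LX} used these operators, their Leibniz formula and their tensor powers for the spatially homogeneous Landau equation.

Second, we combine them with $\partial_x$ using time-dependent coefficients, as in \cite{CLX,LLW}. The powers of $t$ are those of \cite{LLW}. The constants are chosen so that the sum of squares is a functional with a mixed term, of the kind introduced by H\'erau \cite{Herau} for the Fokker-Planck equation; see \cite{HTT} for a fractional version. The hypoellipticity then reduces to completing a square, in \eqref{square}.

Third, the estimate is justified by a Galerkin scheme in a sheared Hermite basis, which produces no error terms at any order. Hermite-Galerkin schemes are standard in kinetic theory (see for instance \cite{AHN}), and Gevrey bounds for Galerkin approximations go back to Foias-Temam \cite{FT}. The shear is what adapts them to the mixed term.
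\end{remark}

\noindent{\bf Notations.} Functions are real-valued, $\comi v=(1+\abs v^2)^{1/2}$ and $D=-i\partial$. The letters $c$ and $C$ denote positive constants depending only on $B$, and $C_\eps$ may also depend on $\eps$. The $H^2_x$ norm of $u$ is the $L^2_x$ norm of $(1-\Delta_x)u$. We have $Y\subset X\subset Y^*=H^2(\R^3_x;\mathcal V^*)$, and $(\cdot,\cdot)_X$ denotes both the scalar product of $X$ and its extension to $Y^*\times Y$. We write $\HH$ for the Fr\'echet space of functions $u$ with $v^\nu\partial_x^\alpha\partial_v^\beta u\in L^2(\R^6)$ for all $\nu,\alpha,\beta$. We fix an even function $\chi\in C_0^\infty(\R^3;[0,1])$ equal to $1$ on the unit ball. For functions of $t\in\,]0,1[$ we put
\[
E(u)=\norm u_{L^\infty(]0,1[;X)}+\norm u_{L^2(]0,1[;Y)},\qquad
R(S)=\norm S_{L^2(]0,1[;Y^*)} .
\]

\section{Commutator estimates for the Cauchy problem}

In this section we introduce six first-order operators and estimate their commutators with the two parts $\mathcal L$ and $T$ of $P$.

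\subsection{Some facts on the collision operator}\label{subfacts}

We quote three estimates from the existence theory. They involve only the velocity variable, and they are the only results on the Boltzmann equation that the proof uses.

\begin{proposition}[{\cite[Propositions 2.1 and 2.2]{AMUXY12}, \cite[Theorem 1.2]{AMUXY13}}]\label{facts}
Let $\mathbf P$ be the orthogonal projection of $L^2(\R^3_v)$ onto the span of $\sqrt\mu$, $v_j\sqrt\mu$ and $\abs v^2\sqrt\mu$. For $g,h,\varphi\in\mathcal S(\R_v^3)$,
\begin{gather}
c\norm{\comi v^{\frac\gamma2}h}_{H^s_v}+c\norm{\comi v^{s+\frac\gamma2}h}_{L^2_v}
\le\normm h\le C\norm{\comi v^{s+\frac\gamma2}h}_{H^s_v},\label{sandwich}\\
c\normm{(1-\mathbf P)h}^2\le-(\mathcal Lh,h)_{L^2_v},\label{gap}\\
\abs{(\Gamma(g,h),\varphi)_{L^2_v}}\le C\norm g_{L^2_v}\normm h\,\normm\varphi .\label{tri}
\end{gather}
\end{proposition}

For \eqref{tri} see also \cite[Theorem 2.1]{GS}. It extends $\Gamma$ to a bounded bilinear map $L^2_v\times\mathcal V\to\mathcal V^*$. The Leibniz rule in $x$ and the embeddings $H^2(\R^3)\subset L^\infty$ and $H^1(\R^3)\subset L^4$ then give
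\begin{equation}\label{bil}
\norm{\Gamma(g,h)}_{Y^*}\le C\norm g_X\norm h_Y .
\end{equation}
If $g\in\mathcal V$ does not depend on $x$, we have instead
\begin{equation}\label{bil2}
\norm{\Gamma(g,h)}_{Y^*}+\norm{\Gamma(h,g)}_{Y^*}\le C\normm g\,\norm h_Y .
\end{equation}
In particular $\mathcal L:Y\to Y^*$ is bounded. Since $\normm{\mathbf Ph}\le C\norm h_{L^2_v}$, estimate \eqref{gap} implies
\begin{equation}\label{coer}
c\norm h_Y^2\le-(\mathcal Lh,h)_X+\norm h_X^2,\qquad h\in Y .
\end{equation}

Suppose that $E(u)$ and $R(Pu)$ are finite. Then $(u(t),\varphi)_X$ is absolutely continuous for each test function $\varphi$, so $u$ has a weakly continuous representative $[0,1]\to X$, which we always use. The usual energy estimate reads
\begin{equation}\label{basic}
E(u)\le C\big(\norm{u(0)}_X+R(Pu)\big).
\end{equation}
Its justification at this level of regularity is given in Appendix \ref{appenergy}.

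\subsection{The commutator with the collision part}

Set
\[
\lambda=\frac1{2s},\qquad\kappa=\lambda+1=\frac{1+2s}{2s},\qquad\omega=\frac1{2\kappa+1},
\]
and define, for $j=1,2,3$,
\begin{equation}\label{fields}
\begin{gathered}
A_j=\mu^{-1/2}\,\partial_{v_j}\,\mu^{1/2}=\partial_{v_j}-\frac{v_j}2,\\
Z_j=t^\lambda A_j+\omega t^\kappa\partial_{x_j},\qquad
Z_{j+3}=\omega t^\kappa\partial_{x_j}.
\end{gathered}
\end{equation}
All these operators commute. For a word $I=(i_1,\dots,i_m)\in\{1,\dots,6\}^m$ let $Z_I=Z_{i_1}\cdots Z_{i_m}$, and let $Z^mu$ be the family of the $6^m$ functions $Z_Iu$. At each time, norms and scalar products of such families are taken in the $\ell^2$ sense. For example $\norm{Z^mu}_X^2=\sum_I\norm{Z_Iu}_X^2$.

The family $Z^mu$ controls all derivatives and moments of order $m$. Indeed $t^\kappa\partial_{x_j}=\omega^{-1}Z_{j+3}$ and $t^\lambda A_j=Z_j-Z_{j+3}$, so the Hermite inequality \eqref{words} gives
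\begin{equation}\label{elliptic}
t^{\kappa\abs\alpha+\lambda(\abs\beta+\abs\nu)}\norm{v^\nu\partial_x^\alpha\partial_v^\beta u}_X
\le C^m\norm{Z^mu}_X,\qquad m=\abs\alpha+\abs\beta+\abs\nu .
\end{equation}
This holds for every $t>0$ and every $u\in X$ for which the right side is finite.

\begin{lemma}[Leibniz formula]\label{leibniz}
For $g,h\in\HH$, $0<t\le1$ and $m\ge0$,
\begin{align}
\norm{Z^m\Gamma(g,h)}_{Y^*}&\le C\sum_{k=0}^m\binom mk\norm{Z^kg}_X\norm{Z^{m-k}h}_Y,\label{leib1}\\
\norm{[Z^m,\mathcal L]h}_{Y^*}&\le\sum_{k=1}^mC^k\frac{m!}{(m-k)!}\norm{Z^{m-k}h}_Y .\label{leib2}
\end{align}
\end{lemma}

\begin{proof}
The operator $Q$ commutes with translations in $v$, so
$\partial_{v_j}Q(G,H)=Q(\partial_{v_j}G,H)+Q(G,\partial_{v_j}H)$.
For $G=\sqrt\mu\,g$ and $H=\sqrt\mu\,h$ this says
\[
A_j\Gamma(g,h)=\Gamma(A_jg,h)+\Gamma(g,A_jh).
\]
The same rule holds for $\partial_{x_j}$, hence for each $Z_i$. Therefore
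\begin{equation}\label{leib0}
Z_I\Gamma(g,h)=\sum_{K\subset\{1,\dots,m\}}\Gamma\big(Z_{I|K}\,g,\ Z_{I|K^c}\,h\big),
\end{equation}
where $I|K$ is the subword of $I$ in the positions $K$. For a fixed $K$ with $k$ elements, the pair $(I|K,I|K^c)$ runs exactly once over the pairs of words of lengths $k$ and $m-k$. So \eqref{leib1} follows from \eqref{bil} and the triangle inequality in $\ell^2$.

Now apply \eqref{leib0} to $\Gamma(\sqrt\mu,h)+\Gamma(h,\sqrt\mu)$. The terms in which no operator falls on $\sqrt\mu$ add up to $\mathcal LZ_Ih$. For $k\ge1$, each member of $Z^k\sqrt\mu$ is either zero or $t^{\lambda k}A^\beta\sqrt\mu$ with $\abs\beta=k$. Hence $\normm{Z^k\sqrt\mu}\le C^kk!$ by \eqref{growth}, and \eqref{leib2} follows in the same way from \eqref{bil2}.
\end{proof}

\subsection{The commutator with the transport part}

We first prove an interpolation inequality in velocity.

\begin{lemma}\label{interp}
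For $w\in\HH$ and $0<\delta\le1$,
\[
\norm{A_jw}_X\le C\delta^s\norm{A_jw}_Y+C\delta^{s-1}\norm w_Y .
\]
\end{lemma}

\begin{proof}
Let $M=\chi(\delta v)$ and $K=\chi(\delta D_v)$. Since $\gamma\ge0$, \eqref{sandwich} gives $\norm{\comi v^sg}_X+\norm{\comi{D_v}^sg}_X\le C\norm g_Y$. Hence
\begin{gather*}
\norm{(1-M)g}_X+\norm{(1-K)g}_X\le C\delta^s\norm g_Y,\\
\norm{v_jMg}_X+\norm{K\partial_{v_j}g}_X\le C\delta^{s-1}\norm g_Y .
\end{gather*}
As $1-KM=(1-K)+K(1-M)$, we get $\norm{(1-KM)A_jw}_X\le C\delta^s\norm{A_jw}_Y$. The remaining part is
\[
KMA_jw=K\partial_{v_j}w-K\partial_{v_j}\big((1-M)w\big)
-\delta K\big((\partial_j\chi)(\delta v)\,w\big)-\tfrac12K(v_jMw).
\]
The operator $K\partial_{v_j}$ has norm at most $C/\delta$ on $X$, so each of the four terms is bounded in $X$ by $C\delta^{s-1}\norm w_Y$.
\end{proof}

\begin{proposition}\label{transport}
For $u\in\HH$, $0<t\le1$, $m\ge1$ and $0<\eps\le1$,
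\[
\big([T,Z^m]u,\ Z^mu\big)_X\le C\eps\norm{Z^mu}_Y^2+C_\eps\, m^{2\lambda}\norm{Z^{m-1}u}_Y^2 .
\]
\end{proposition}

\begin{proof}
Let $w\in\HH$ and $1\le j\le3$. Put $p=t^\lambda A_jw$ and $q=\omega t^\kappa\partial_{x_j}w$, so that $Z_jw=p+q$ and $Z_{j+3}w=q$. Since $[T,A_j]=-\partial_{x_j}$ and $\omega^{-1}=2\kappa+1$,
\[
t[T,Z_j]w=\lambda p-(\kappa+1)q,\qquad t[T,Z_{j+3}]w=\kappa q .
\]
Using $\kappa=\lambda+1$ we find
\begin{equation}\label{square}
\begin{aligned}
t\sum_{i\in\{j,j+3\}}\big([T,Z_i]w,\,Z_iw\big)_X
&=\lambda\norm p_X^2-2(p,q)_X-\norm q_X^2\\
&=\kappa\norm p_X^2-\norm{p+q}_X^2\ \le\ \kappa\norm p_X^2 .
\end{aligned}
\end{equation}
The right side no longer involves $\partial_{x_j}w$. We apply Lemma \ref{interp} to it with $\delta=(\eps t/m)^\lambda$, that is $\delta^{2s}=\eps t/m$, and obtain
\[
\frac mt\norm p_X^2\le C\eps\norm p_Y^2+C\eps\Big(\frac m\eps\Big)^{2\lambda}\norm w_Y^2 .
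\]
As $p=Z_jw-Z_{j+3}w$, summing over $j$ gives
\begin{equation}\label{onestep}
m\sum_{i=1}^6\big([T,Z_i]w,\,Z_iw\big)_X
\le C\eps\sum_{i=1}^6\norm{Z_iw}_Y^2+C_\eps\, m^{2\lambda}\norm w_Y^2 .
\end{equation}
Each $[T,Z_i]$ is a combination of the $A_j$ and $\partial_{x_j}$ with coefficients depending only on $t$, so it commutes with $Z_1,\dots,Z_6$. The $m$ positions in a word thus contribute equally:
\[
\big([T,Z^m]u,\ Z^mu\big)_X
=m\sum_{J\in\{1,\dots,6\}^{m-1}}\ \sum_{i=1}^6\big([T,Z_i]Z_Ju,\ Z_iZ_Ju\big)_X .
\]
It remains to use \eqref{onestep} with $w=Z_Ju$.
\end{proof}

\section{Gevrey regularity for the linear equation}

Recall that $\tau=\max\{1,\lambda\}$. For $\rho>0$ define
\[
\mathcal E_\rho(u)=\sum_{m\ge0}\frac{\rho^m}{(m!)^\tau}E(Z^mu),\qquad
\mathcal R_\rho(S)=\sum_{m\ge0}\frac{\rho^m}{(m!)^\tau}R(Z^mS),
\]
the derivatives being taken in the sense of distributions on $]0,1[\,\times\R^6$. By weak-$*$ compactness and Fatou's lemma, $\mathcal E_\rho$ is lower semicontinuous for convergence in distributions. The result of this section is that the energy estimate \eqref{basic} persists in these norms.

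\begin{theorem}\label{linear}
There is $\rho>0$, depending only on $B$, such that for all $u_0\in X$ and all $S$ with $\mathcal R_\rho(S)<\infty$, the problem $Pu=S$, $u(0)=u_0$ has a solution on $[0,1]$ with
\begin{equation}\label{linest}
\mathcal E_\rho(u)\le C\big(\norm{u_0}_X+\mathcal R_\rho(S)\big).
\end{equation}
\end{theorem}

\begin{proof}
We prove \eqref{linest} for smooth approximate solutions and then pass to the limit.

\step{Step 1 (Galerkin approximation).}
Let $\psi_n$, $n\in\mathbb Z_+^3$, be the Hermite functions of Appendix \ref{apphermite}. Let $X_N$ be the closed subspace of $X$ formed by the sums $\sum_{\abs n\le N}c_n(x)\psi_n(v)$ in which each $c_n\in L^2(\R^3)$ has Fourier transform supported in $\{\abs\xi\le N\}$. It embeds continuously in $\HH$. Let $\Pi_N$ be the orthogonal projection onto $X_N$.

The shear
\[
(U_tw)(x,v)=w(x-\omega tv,v)
\]
is unitary on $X$, and it is an automorphism of $\HH$ depending smoothly on $t$. By the chain rule,
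\begin{equation}\label{shear}
\begin{gathered}
Z_jU_t=t^\lambda U_tA_j,\qquad Z_{j+3}U_t=\omega t^\kappa U_t\partial_{x_j},\\
TU_t=U_t\big(\partial_t+(1-\omega)v\cdot\partial_x\big).
\end{gathered}
\end{equation}
We look for $u_N=U_tw_N$, with $w_N(t)\in X_N$ and $w_N(0)=\Pi_Nu_0$, such that for almost every $t$
\begin{equation}\label{galerkin}
(Pu_N-S,\ U_t\varphi)_X=0\qquad\text{for all }\varphi\in X_N .
\end{equation}
By \eqref{shear} this means
\[
(\partial_tw_N,\varphi)_X=(\omega-1)(v\cdot\partial_xw_N,\varphi)_X+(\mathcal LU_tw_N+S,\ U_t\varphi)_X .
\]
The operators $U_t:X_N\to Y$ are bounded and Lipschitz in $t\in[0,1]$. So this is a linear ordinary differential equation in the Hilbert space $X_N$, with bounded continuous coefficients and a square integrable source. It has a solution $w_N\in H^1(]0,1[;X_N)$.

By \eqref{shear}, for each word $I$ of length $m$ there are $\alpha,\beta$ with $\abs\alpha+\abs\beta=m$ and
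\[
Z_I=\omega^{\abs\alpha}\,t^{\kappa\abs\alpha+\lambda\abs\beta}\ U_t\,\partial_x^\alpha A^\beta\,U_t^{-1}.
\]
Thus $E(Z^mu_N)$ is finite, and $\norm{Z^mu_N(t)}_X^2$ is absolutely continuous on $[0,1]$ and vanishes at $t=0$ when $m\ge1$. Moreover each $\psi_n$ is an eigenfunction of $(A^\beta)^*A^\beta$, so $Z_I^*Z_I$ maps $U_tX_N$ into itself. We may therefore take $U_t\varphi=Z_I^*Z_Iu_N$ in \eqref{galerkin}. Integrating by parts and summing over $I$, we get
\begin{equation}\label{orth}
\big(Z^m(Pu_N-S),\ Z^mu_N\big)_X=0\qquad\text{for all }m\ge0 .
\end{equation}

\step{Step 2 (Energy estimate).}
By \eqref{orth} and the skew-symmetry of $v\cdot\partial_x$,
\begin{multline*}
\frac12\frac d{dt}\norm{Z^mu_N}_X^2-(\mathcal LZ^mu_N,Z^mu_N)_X\\
=\big([T,Z^m]u_N+[Z^m,\mathcal L]u_N+Z^mS,\ Z^mu_N\big)_X .
\end{multline*}
On the left we use \eqref{coer}. On the right we use Proposition \ref{transport} with a small fixed $\eps$, estimate \eqref{leib2} and Young's inequality. Since $\tau\ge1$ and $m^\lambda\le m^\tau$, this yields
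\[
\frac d{dt}\norm{Z^mu_N}_X^2+c\norm{Z^mu_N}_Y^2\le2\norm{Z^mu_N}_X^2+Cr_m^2,
\]
where
\[
r_m=\norm{Z^mS}_{Y^*}+\sum_{k=1}^mC^k\Big(\frac{m!}{(m-k)!}\Big)^\tau\norm{Z^{m-k}u_N}_Y .
\]
Put $e_m=E(Z^mu_N)/(m!)^\tau$. By Gronwall's lemma there is a constant $C_0$, depending only on $B$, such that
\[
e_m\le C_0\mathbf 1_{\{m=0\}}\norm{u_0}_X+C_0\frac{R(Z^mS)}{(m!)^\tau}+\sum_{k=1}^mC_0^k\,e_{m-k}.
\]
Choose $\rho=1/(3C_0)$, so that $\sum_{k\ge1}(C_0\rho)^k=\frac12$. Multiplying by $\rho^m$ and summing over $m\le M$ gives
\[
\sum_{m\le M}\rho^me_m\le C_0\big(\norm{u_0}_X+\mathcal R_\rho(S)\big)+\frac12\sum_{m\le M}\rho^me_m .
\]
These sums are finite and $M$ is arbitrary. Hence $u_N$ satisfies \eqref{linest} with $C=2C_0$.

\step{Step 3 (Passage to the limit).}
A subsequence of $(u_N)$ converges weakly in $L^2(]0,1[;Y)$, and its limit $u$ satisfies \eqref{linest} by lower semicontinuity. Let $\Phi=\zeta(t)U_t\varphi$, with $\zeta\in C_0^1([0,1[)$ and $\varphi\in\bigcup_NX_N$. Multiplying \eqref{galerkin} by $\zeta$, integrating by parts and letting $N\to\infty$, we get
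\[
-\int_0^1(u,T\Phi)_X\,dt=(u_0,\Phi(0))_X+\int_0^1(\mathcal Lu+S,\Phi)_X\,dt .
\]
The union of the $X_N$ is dense in $\HH$ (Appendix \ref{apphermite}). So the products $\zeta\varphi$ span a dense subspace of $C^1_0([0,1[;\HH)$, and so do their images $\Phi$ under the shear. The identity therefore holds for every $\Phi$ in that space, which means that $Pu=S$ and $u(0)=u_0$.
\end{proof}

\section{Gevrey regularization for the nonlinear equation}

We fix $\rho$ as in Theorem \ref{linear} and drop it from the notation. The nonlinear term is handled by the following bound.

\begin{proposition}\label{algebra}
If $\mathcal E(g)$ and $\mathcal E(h)$ are finite, then $\mathcal R(\Gamma(g,h))\le C\,\mathcal E(g)\,\mathcal E(h)$.
\end{proposition}

\begin{proof}
By \eqref{elliptic}, $g(t)$ and $h(t)$ belong to $\HH$ for almost every $t$. Since $\binom mk\le\binom mk^\tau$, estimate \eqref{leib1} gives
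\[
\frac{R(Z^m\Gamma(g,h))}{(m!)^\tau}\le C\sum_{k=0}^m\frac{E(Z^kg)}{(k!)^\tau}\,\frac{E(Z^{m-k}h)}{((m-k)!)^\tau}.
\]
Multiply by $\rho^m$ and sum over $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first work on $[0,1]$. By \eqref{small} and weak continuity, $E(f)\le\epsilon_0$ and $\norm{f(0)}_X\le\epsilon_0$. Let $f^0=0$, and let $f^{n+1}$ be the solution of
\[
Pf^{n+1}=\Gamma(f^n,f^n),\qquad f^{n+1}(0)=f(0),
\]
given by Theorem \ref{linear}. The difference $f^{n+1}-f$ vanishes at $t=0$, and
\[
P(f^{n+1}-f)=\Gamma(f^n-f,f^n)+\Gamma(f,f^n-f).
\]
We estimate $f^{n+1}$ by \eqref{linest} and Proposition \ref{algebra}, and the difference by \eqref{basic} and \eqref{bil}. For some $C_1\ge1$ depending only on $B$, this gives
\begin{align*}
\mathcal E(f^{n+1})&\le C_1\big(\epsilon_0+\mathcal E(f^n)^2\big),\\
E(f^{n+1}-f)&\le C_1\big(E(f^n)+E(f)\big)E(f^n-f).
\end{align*}
Take $\epsilon_0=1/(4C_1^2)$. The first inequality shows by induction that $\mathcal E(f^n)\le2C_1\epsilon_0$. As $E\le\mathcal E$, the second then gives $E(f^{n+1}-f)\le\frac34E(f^n-f)$. So $f^n$ converges to the given solution $f$, and by lower semicontinuity $\mathcal E(f)\le2C_1\epsilon_0\le1$. In particular
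\[
\norm{Z^mf(t)}_X\le\rho^{-m}(m!)^\tau
\]
for almost every $t\in\,]0,1]$, and then for every such $t$ by weak continuity. Together with \eqref{elliptic}, this proves \eqref{sharp} for $0<t\le1$. For $t>1$ we apply this bound at time $1$ to the solution $f(t-1+\cdot)$, which also satisfies \eqref{small}.

Estimate \eqref{old1} follows from \eqref{sharp}, because $\phi\le1$, $\lambda\le\kappa$ and $\tau\le\kappa$. To prove \eqref{old2}, let $\Lambda=\phi(t)^\kappa(-\Delta_{x,v})^{1/2}$. By \eqref{old1} and the multinomial formula, $\norm{\Lambda^mf(t)}_{L^2}\le C_2^{m+1}(m!)^\kappa$ with $C_2$ depending only on $B$. For $y\ge0$ we have $e^y\le2\sup_m(2y)^m/m!$, and hence
\[
e^{\kappa y}\le2^\kappa\sum_{m\ge0}\frac{(2y)^{\kappa m}}{(m!)^\kappa}.
\]
We use this on the Fourier side, with $(2y)^\kappa$ equal to the symbol of $\Lambda/(2C_2)$. For $c_0=\frac\kappa2(2C_2)^{-1/\kappa}$ it gives
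\[
\big\|e^{c_0\phi(t)(-\Delta_{x,v})^{\frac s{1+2s}}}f(t)\big\|_{L^2}\le2^{\kappa+1}C_2\qquad\text{for all }t>0 .
\]
Since $\phi^\kappa\le\phi$, this implies \eqref{old2}.
\end{proof}

\appendix
\section{Some facts on Hermite functions and weak solutions}

\subsection{Hermite functions}\label{apphermite}

The adjoint $A_j^*=-\partial_{v_j}-v_j/2$ satisfies $[A_j^*,A_k]=\delta_{jk}$ and $A_j^*\sqrt\mu=0$. The Hermite functions $\psi_n=A^n\sqrt\mu/\sqrt{n!}$, $n\in\mathbb Z_+^3$, form an orthonormal basis of $L^2(\R^3_v)$, and
\[
A_j\psi_n=\sqrt{n_j+1}\,\psi_{n+\mathbf e_j},\qquad A_j^*\psi_n=\sqrt{n_j}\,\psi_{n-\mathbf e_j}.
\]
Let $W$ be a product having, for each $j$, exactly $\beta_j$ factors equal to $A_j$ or $A_j^*$. Then $W\psi_n=a_n\psi_{n+d}$, where $d\in\mathbb Z^3$ does not depend on $n$ and $a_n^2\le(n+\beta)!/n!$, with equality when $W=A^\beta$. Parseval's formula gives $\norm{Wu}_X\le\norm{A^\beta u}_X$. Since $\partial_{v_j}=\frac12(A_j-A_j^*)$ and $v_j=-(A_j+A_j^*)$, we conclude that
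\begin{equation}\label{words}
\norm{v^\nu\partial_v^\beta u}_X\le2^{\abs\nu}\norm{A^{\nu+\beta}u}_X .
\end{equation}
Hermite expansions converge in $\mathcal S'$, so \eqref{words} holds for every tempered distribution $u$ for which the right side is finite. It also holds with $L^2_v$ in place of $X$.

This has two consequences. First, each norm $\norm{v^\nu\partial_v^\beta\psi_n}_{L^2_v}$ grows at most polynomially in $n$. By the upper bound in \eqref{sandwich} so does $\normm{\psi_n}$, and thus
\begin{equation}\label{growth}
\normm{A^n\sqrt\mu}=\sqrt{n!}\ \normm{\psi_n}\le C^{\abs n+1}\sqrt{n!}\,.
\end{equation}
Second, writing $u=\sum_nc_n(x)\psi_n(v)$, the topology of $\HH$ is defined by the quantities
\[
\norm{\partial_x^\alpha A^\beta u}_X^2=\sum_n\frac{(n+\beta)!}{n!}\norm{\partial_x^\alpha c_n}_{H^2_x}^2 .
\]
Hence $\Pi_Nu\to u$ in $\HH$ for each $u\in\HH$, by dominated convergence.

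\subsection{The energy estimate for weak solutions}\label{appenergy}

We prove \eqref{basic}. Let $\chi_n(v)=\chi(v/n)$ for integers $n\ge1$. We have $\abs{\chi_n(v)-\chi_n(v')}\le C\min\{1,\abs{v-v_*}\theta\}$, so \eqref{angu} gives
\[
\int_{\mathbb S^2}B\,\big(\chi_n(v)-\chi_n(v')\big)^2d\sigma\le C\comi{v-v_*}^{\gamma+2s}.
\]
By \eqref{trnor} and \eqref{sandwich} it follows that
\[
\normm{\chi_nh}^2\le2\normm h^2+C\norm{\comi v^{s+\frac\gamma2}h}_{L^2_v}^2\le C\normm h^2 .
\]
The operators $J_n=\chi(v/n)\chi(D_x/n)$ are therefore uniformly bounded on $X$ and on $Y$. By density of the Schwartz class they tend strongly to the identity in both spaces. They are symmetric and commute with $T$, and $v\cdot\partial_xJ_n$ is bounded on $X$.

Let $E(u)$ and $R(Pu)$ be finite. Then $Tu=Pu+\mathcal Lu\in L^2(]0,1[;Y^*)$, and so
\[
J_nu\in L^2(]0,1[;Y),\qquad \partial_tJ_nu=J_nTu-v\cdot\partial_xJ_nu\in L^2(]0,1[;Y^*).
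\]
Any $w\in L^2_tY$ with $\partial_tw\in L^2_tY^*$ is continuous in $X$ and satisfies $\frac d{dt}\norm w_X^2=2(\partial_tw,w)_X$, by the Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}. Since $(v\cdot\partial_xJ_nu,J_nu)_X=0$, we obtain
\[
\norm{J_nu(t)}_X^2=\norm{J_nu(0)}_X^2+2\int_0^t(Pu+\mathcal Lu,\ J_n^2u)_X\,dt' .
\]
Letting $n\to\infty$ and using \eqref{coer} and Young's inequality, we get
\[
\norm{u(t)}_X^2+c\int_0^t\norm u_Y^2\,dt'\le\norm{u(0)}_X^2+CR(Pu)^2+2\int_0^t\norm u_X^2\,dt' .
\]
Gronwall's lemma now gives \eqref{basic}.

\end{document}
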